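\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\hY}{\hat{Y}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Supp}{\mathrm{Supp}\,}

\begin{document}

\title{Fano foliations with large Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

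\begin{abstract}
We show that a complex projective manifold is a projective space if it carries a Fano foliation of algebraic rank $r$ whose anti-canonical Seshadri constant exceeds $r-1$ at one point. On $\bQ$-factorial varieties with arbitrary singularities, we classify the Fano foliations for which this constant takes its maximal value $r$.
\end{abstract}

\maketitle

\section{Introduction}

A projective manifold whose tangent bundle has a sufficiently positive subsheaf is expected to be a projective space. Wahl \cite{wahl} proved this for ample line subbundles, and Andreatta and Wi\'sniewski \cite{aw} for ample locally free subsheaves of any rank. Araujo, Druel and Kov\'acs \cite{adk} showed that if $\wedge^pT_X$ contains the $p$-th power of an ample line bundle, then $X$ is a projective space or a $p$-dimensional quadric. This gives a Kobayashi--Ochiai theorem for foliations, which was extended to singular varieties in \cite{ad14,hor14} and sharpened in terms of the algebraic rank in \cite{ad19,liu}. For the tangent bundle itself, divisibility of the determinant can be replaced by positivity at a single point. This is due to Bauer and Szemberg \cite{bs} for Fano manifolds, and to Y.~Liu and Zhuang \cite{lz,zhuang} for singular varieties.

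In this paper we study foliations under such a local hypothesis. We work over $\bC$. A \emph{foliation} on a normal projective variety $X$ is a saturated subsheaf $0\neq\cF\subsetneq T_X$ closed under the Lie bracket. It is \emph{Fano} if $-K_\cF=c_1(\cF)$ is $\bQ$-Cartier and ample. The largest subvarieties through general points that are tangent to $\cF$ are the closures of the leaves of the \emph{algebraic part} $\cF^a\subseteq\cF$. Their dimension is the \emph{algebraic rank} of $\cF$.

\begin{defn}
Let $L$ be a nef $\bQ$-Cartier divisor on a projective variety $X$, and $Z\subset X$ a finite set of smooth points. The \emph{Seshadri constant} of $L$ along $Z$ is
\[
\epsilon(L,Z):=\inf_C\frac{(L\cdot C)}{\sum_{x\in Z}\mult_xC},
\]
where $C$ runs over the irreducible curves meeting $Z$. We write $\epsilon(L)$ for the maximum of $\epsilon(L,x)$ over all smooth points $x$. It is attained at a very general point.
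\end{defn}

J.~Liu proved that a Fano foliation of algebraic rank $r$ on a $\bQ$-factorial variety satisfies $\epsilon(-K_\cF)\le r$ \cite[Theorem 1.6]{liu}. He asked for a classification of the foliations attaining this bound, and obtained it when $X$ is smooth: then $X\cong\bP^n$, and $\cF$ is the linear pull-back of a foliation on $\bP^{n-r}$ (possibly zero) with algebraic rank zero and trivial canonical class \cite[Theorem 1.8]{liu}. Our first result shows that on manifolds there is a gap below the maximum.

\begin{thm}\label{thm:gap}
Let $\cF$ be a Fano foliation of algebraic rank $r$ on a projective manifold $X$ of dimension $n$. If $\epsilon(-K_\cF,x)>r-1$ for some $x\in X$, then $X\cong\bP^n$ and $\epsilon(-K_\cF)=r$. In particular, $\cF$ is one of the linear pull-backs above.
\end{thm}

Under this hypothesis it was previously known that the general leaves of $\cF^a$ have rationally connected closures \cite[Theorem 1.7]{liu}. The number $r-1$ is optimal (Example \ref{ex:quadric}). Smoothness is also needed, since on klt varieties $\epsilon(-K_\cF)$ takes every rational value in $(0,r]$ by \cite[Proposition 1.9]{liu}.

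Our second result answers Liu's question on singular varieties. Let $A$ be an ample line bundle on a normal projective variety $T$. The tautological bundle of $\bP_T(A\oplus\cO_T^{\oplus r})$ defines a birational contraction onto a normal polarized variety $(C,\cO_C(1))$, which maps the divisor $\bP_T(\cO_T^{\oplus r})$ onto $\bP^{r-1}$. One calls $C$ the \emph{generalized cone} over $(T,A)$ with vertex $\bP^{r-1}$. The images of the fibers are its \emph{rulings}.

\begin{thm}\label{thm:equality}
Let $\cF$ be a Fano foliation of algebraic rank $r$ on a $\bQ$-factorial normal projective variety $X$. Then $\epsilon(-K_\cF)=r$ if and only if there are a generalized cone $C$ over some $(T,A)$ with vertex $\bP^{r-1}$, and a finite group $G$ acting compatibly on $C$ and $T$, faithfully on $T$, such that:
\begin{enumerate}
\item $X\cong C/G$, and $\cF^a$ is the foliation by the images of the rulings;
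\item $K_\cF\equiv K_{\cF^a}$;
\item $\epsilon(\cO_C(1),G\cdot x)=1$ for very general $x\in C$.
\end{enumerate}
Moreover, $C$ and $G$ satisfying \emph{(1)} and \emph{(2)} exist if and only if $\epsilon(-K_\cF|_V)=r$ for the closure $V$ of a very general leaf of $\cF^a$. Condition \emph{(3)} holds whenever $\epsilon(A,G\cdot t)\ge1$ for very general $t\in T$.
\end{thm}

If $-K_\cF$ is $r$ times an ample Cartier divisor, then $X$ itself is a generalized cone by \cite[Theorem 1.3]{liu}. In Theorem \ref{thm:equality} this divisibility can fail (Example \ref{ex:wps}).

Theorem \ref{thm:gap} is a consequence of the following statement, in which no integrability is assumed.

\begin{thm}\label{thm:wedge}
Let $X$ be a projective manifold of dimension $n$, and let $1\le p<n$. Let $L$ and $M$ be line bundles such that $L$ is ample, $M-L$ is pseudo-effective and $H^0(X,\wedge^pT_X\otimes M^{-1})\neq0$. If $\epsilon(L,x)>p-1$ for some $x\in X$, then $X\cong\bP^n$.
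\end{thm}

For $M=L$ and $p=1$ the condition on the Seshadri constant is empty, and this is Wahl's theorem. In contrast with \cite{adk}, the bundle $L$ need not be a $p$-th power. The excluded case $p=n$, $L=-K_X$ concerns manifolds whose blow-up at a point is Fano; these are classified in \cite{bcw}.

To control the leaves we prove a result on adjoint divisors.

\begin{thm}\label{thm:adjoint}
Let $L$ be a nef line bundle on a projective manifold $V$ of dimension $n$, with $\epsilon(L)>n-1$. Then either $K_V+L$ is pseudo-effective, or there is a birational morphism $f:V\to\bP^n$ with $L\cong f^*\cO(n)$.
\end{thm}

When $\epsilon(L)>n$, the divisor $K_V+L$ is effective by Demailly's criterion \cite{dem}. For the analogue in which $L$ is an $n$-th power, see \cite{hor10}.

\medskip

Section \ref{sec2} contains the proof of Theorem \ref{thm:adjoint}. As in \cite{zhuang}, we pass to a Mori fiber space, and as in \cite{lz}, we blow up a point and study a contraction with fibers of dimension at most one. The integrality of $L$ then excludes everything except a $\bP^1$-bundle. In Section \ref{sec3} we prove Theorems \ref{thm:wedge} and \ref{thm:gap}. Restricting the given $p$-vector field to minimal rational curves produces a projective bundle on an open subset of $X$ (Lemma \ref{lem:bundle}), and a slope estimate shows that its base is a point (Lemma \ref{lem:slope}). In Section \ref{sec4} we prove Theorem \ref{thm:equality} by showing that the leaves do not degenerate after a base change. Section \ref{sec5} gives examples.

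\section{Proof of Theorem \ref{thm:adjoint}}\label{sec2}

We use the following result of \cite[Theorem 2]{lz}: a klt Fano variety $Y$ with $\epsilon(-K_Y)>\dim Y$ is a projective space. We also need a length estimate, whose proof is due to Mori \cite[\S 2]{mori}.

\begin{lem}\label{lem:length}
Let $g:Y\to W$ be a projective birational morphism with fibers of dimension at most one, where $Y$ is klt and $-K_Y$ is $g$-ample. If $C$ is a contracted curve that meets the smooth locus of $Y$, then $(-K_Y\cdot C)\le1$.
\end{lem}

\begin{proof}
We have $R^1g_*\cO_Y=0$ by Kawamata--Viehweg vanishing. Since $Y$ has rational singularities, $R^1g_*\omega_Y=0$ by Grauert--Riemenschneider vanishing. As $R^2g_*$ vanishes on coherent sheaves, the quotients $\cO_C$ and $\omega':=(\omega_Y\otimes\cO_C)/\mathrm{torsion}$ have no $H^1$. Hence $C\cong\bP^1$ and $\deg\omega'\ge-1$. If $kK_Y$ is Cartier, the natural map $\omega'^{\otimes k}\to\cO_C(kK_Y)$ is nonzero, so $(K_Y\cdot C)\ge-1$.
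\end{proof}

\begin{lem}\label{lem:rankone}
Let $Y$ be a $\bQ$-factorial terminal Fano variety of dimension $n\ge2$ with $\rho(Y)=1$, and let $y$ be a smooth point with $\epsilon(-K_Y,y)>n-1$. Let $D$ be an integral Weil divisor such that $-(K_Y+D)$ is ample and
\[
(D\cdot C)\ge(n-1)\mult_yC+1
\]
for every curve $C$ through $y$. Then $Y\cong\bP^n$.
\end{lem}

\begin{proof}
Let $\sigma:\hY\to Y$ be the blow-up of $y$, with exceptional divisor $E$. Then $\hY$ is Fano of Picard number two. Let $g:\hY\to W$ be the contraction of the extremal ray $R$ that does not contain the curves of $E$. The divisor $\sigma^*(-K_Y)-\epsilon(-K_Y,y)E$ vanishes on $R$, so $E$ is $g$-ample. Since $g|_E$ is finite, the fibers of $g$ have dimension at most one.

Write $-K_{\hY}=D_1+D_2$, where
\[
D_1=\sigma^*D-(n-1)E,\qquad D_2=-\sigma^*(K_Y+D).
\]
Both are integral Weil divisors. Every curve $C$ contracted by $g$ meets $E$ and is not contained in it, so $(D_1\cdot C)\ge1$ and $(D_2\cdot C)>0$. By Lemma \ref{lem:length}, $g$ is not birational. Its general fiber $\ell$ is therefore a smooth rational curve in the smooth locus of $\hY$, with $(-K_{\hY}\cdot\ell)=2$. As the numbers $(D_i\cdot\ell)$ are integers, we get $(D_2\cdot\ell)=1$.

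Let $B\subset W$ be a general complete intersection curve ($B=W$ if $n=2$), and let $S=g^{-1}(B)$. Terminal varieties are smooth in codimension two, so $S$ is a smooth surface contained in the smooth locus of $\hY$. The Cartier divisor $D_2|_S$ is relatively ample and has degree one on the fibers. Hence all fibers are reduced and irreducible, and $S\to B$ is a $\bP^1$-bundle. By Bertini's theorem $E\cap S$ is an irreducible curve, and its self-intersection on $S$ is negative because $\cO_E(E)=\cO(-1)$. In characteristic zero such a curve is a section \cite[V.2.20, V.2.21]{har}. Thus $(E\cdot\ell)=1$, which gives $\epsilon(-K_Y,y)=n+1$. So $Y\cong\bP^n$ by \cite{lz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
The case $n=1$ is clear. Assume that $n\ge2$ and that $K_V+L$ is not pseudo-effective. Since $L$ is nef and big, there is an effective $\Theta\sim_\bQ L$ with $(V,\Theta)$ klt. By \cite[Corollary 1.3.3]{bchm}, a $(K_V+\Theta)$-MMP $V\dashrightarrow Y$ ends with a Mori fiber space $Y\to Z$. Let $D$ be the push-forward of $L$, and let $a:V'\to V$, $b:V'\to Y$ be a common resolution. Then
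\[
a^*L=b^*D-\Lambda,\qquad a^*(K_V+L)=b^*(K_Y+D)+\Gamma,
\]
where $\Lambda$ and $\Gamma$ are $b$-exceptional. We have $\Lambda\ge0$ by the negativity lemma. The divisor $\Gamma$ is effective and contains every divisor of $V$ contracted in $Y$. Since $K_{V'/Y}=K_{V'/V}+\Gamma+\Lambda$, the variety $Y$ is terminal.

Let $y\in Y$ be very general. Let $C$ be a curve through $y$ in a fiber of $Y\to Z$, and $C'$ its strict transform on $V$. Then $(L\cdot C')$ is an integer which is at least $\epsilon(L)\mult_yC$. Hence
\begin{equation}\label{eq:degree}
(-K_Y\cdot C)>(D\cdot C)\ge(L\cdot C')\ge(n-1)\mult_yC+1.
\end{equation}
The same comparison shows that the fiber $F$ through $y$ satisfies $\epsilon(-K_F,y)\ge\epsilon(L)>n-1$. If $\dim F<n$, then $F$ is a projective space by \cite{lz}. A line in $F$ has anti-canonical degree at most $n$, contradicting \eqref{eq:degree}. So $Z$ is a point, and $Y\cong\bP^n$ by Lemma \ref{lem:rankone}. Applying \eqref{eq:degree} to a line gives $\deg D=n$.

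Suppose that $\Lambda\neq0$, and take $z\in b(\Supp\Lambda)$. By \cite[Lemma 3.39]{km} we have $b^{-1}(z)\subset\Supp\Lambda$. The line $C$ through $y$ and $z$ then satisfies $(L\cdot C')<n$, again contradicting \eqref{eq:degree}. Therefore $a^*L\cong b^*\cO(n)$. Every curve contracted by $a$ is thus contracted by $b$, and $b$ factors through the required morphism $f$.
\end{proof}

\section{Proof of Theorems \ref{thm:gap} and \ref{thm:wedge}}\label{sec3}

A foliation $\cG$ is \emph{algebraically integrable} if $\cG=\cG^a$. A \emph{model} of such a foliation consists of a birational morphism $\rho:\tX\to X$ and a fibration $\pi:\tX\to Z$ inducing $\cG$, with $\tX$ and $Z$ smooth and projective. We denote by $\tV$ a very general fiber of $\pi$. We need the following results, which are due mainly to Campana and P\u{a}un.

\begin{thm}\label{thm:cp}
Let $\cF$ be a foliation on a $\bQ$-factorial normal projective variety $X$.
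\begin{enumerate}
\item $K_\cF-K_{\cF^a}$ is pseudo-effective, where $K_{\cF^a}=0$ if $\cF^a=0$.
\item Let $X$ be smooth, $\alpha$ a movable curve class, and $\cG$ the maximal destabilizing subsheaf of $\cF$ for $\alpha$. Then every line bundle $M\subset(\wedge^p\cF)^{**}$ satisfies $(M\cdot\alpha)\le p\,\mu_\alpha(\cG)$. If $\mu_\alpha(\cG)>0$, then $\cG$ is an algebraically integrable foliation.
\item Let $\cF$ be algebraically integrable, and let $\Theta$ be an effective $\bQ$-divisor on a model $\tX$. If $(\tV,\Theta|_{\tV})$ is lc and $K_{\tV}+\Theta|_{\tV}$ is pseudo-effective, then $K_\cF+\rho_*\Theta$ is pseudo-effective.
\end{enumerate}
\end{thm}

For (1), see \cite[Theorem 1.1]{cp} and \cite[\S3.2]{liu}. Part (2) combines the tensor product theorem \cite[Theorem 4.2]{gkp} with \cite[Theorem 1.1]{cp}; the bracket $\wedge^2\cG\to\cF/\cG$ vanishes for slope reasons. Part (3) is the push-forward to $X$ of \cite[Theorem 3.4]{cp}; see also \cite[\S4]{druel}.

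\begin{lem}\label{lem:leaf}
Let $\cF$ be a foliation on a projective manifold $X$, and $L$ an ample line bundle such that $-K_\cF-L$ is pseudo-effective. Then $\cF$ has algebraic rank $r\ge1$. If $\epsilon(L)>r-1$, then the normalization $V$ of the closure of a very general leaf of $\cF^a$ satisfies $(V,L|_V)\cong(\bP^r,\cO(r))$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:cp}(1), $-K_{\cF^a}-L$ is pseudo-effective, so $r\ge1$. Take a model of $\cF^a$ and a general very ample divisor $A$ on $Z$. Since $\rho^*L$ is nef and big, we may write $\rho^*L\sim_\bQ\Theta+\delta\pi^*A$ with $\delta>0$ and $(\tX,\Theta)$ klt. If $K_{\tV}+L|_{\tV}$ were pseudo-effective, then so would be $K_{\cF^a}+L-\delta\rho_*\pi^*A$, by Theorem \ref{thm:cp}(3). Then $-\rho_*\pi^*A$ would be pseudo-effective, which is absurd.

Hence Theorem \ref{thm:adjoint} gives a birational morphism $f:\tV\to\bP^r$ with $L|_{\tV}\cong f^*\cO(r)$. As $L$ is ample, $f$ contracts the same curves as $\tV\to V$. So $V\cong\bP^r$.
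\end{proof}

The next lemma will be applied to the tangent vectors of minimal rational curves at a point. We write $\iota_h$ for contraction with a linear form $h$.

\begin{lem}\label{lem:linear}
Let $\cC$ be a locally closed complex submanifold of a vector space $W$, with tangent spaces $W_v\subset W$, and let $\xi\in\wedge^pW$. Assume that for all $v\in\cC$ we have $0\neq v\in W_v$ and
\begin{equation}\label{eq:xi}
\xi\in\wedge^pW_v+v\wedge(\wedge^{p-2}W_v)\wedge W,
\end{equation}
where the second summand is zero if $p=1$. If $\xi\notin\wedge^pW_v$ for some $v$, then $\dim W_v=p-1$, and $\xi$ spans the determinant of a $p$-dimensional subspace containing $W_v$.
\end{lem}

\begin{proof}
By \eqref{eq:xi}, every linear form $h$ that vanishes on $W_v$ satisfies
\begin{equation}\label{eq:contract}
\iota_h\xi\in\wedge^{p-1}W_v,\qquad v\wedge\iota_h\xi=0.
\end{equation}
Since $\xi\notin\wedge^pW_v$, we can choose such an $h$ with $\theta:=\iota_h\xi\neq0$. We claim that $w\wedge\theta=0$ for all $w\in W_v$.

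Extend $h$ to a local section of the conormal bundle of $\cC$, and let $h_w\in W^*$ be its derivative at $v$ in the direction $w$. The bilinear form $(w,w')\mapsto h_w(w')$ on $W_v$ is symmetric, since up to sign it is a component of the second fundamental form. Differentiating the identities $h(v)=0$ and $v\wedge\iota_h\xi=0$ gives
\begin{equation}\label{eq:derivative}
h_w(v)=0,\qquad w\wedge\theta=-v\wedge\iota_{h_w}\xi.
\end{equation}
Thus $\iota_{h_w}(w\wedge\theta)=0$, that is, $h_w(w)\,\theta=w\wedge\iota_{h_w}\theta$. It follows that $h_w(w)\,w\wedge\theta=0$. If the quadratic form $h_w(w)$ is not identically zero, the claim follows. Otherwise every $h_w$ vanishes on $W_v$. Then $v\wedge\iota_{h_w}\xi=0$ by \eqref{eq:contract}, and the claim follows from \eqref{eq:derivative}.

So $\theta$ has top degree in the exterior algebra of $W_v$, and $\dim W_v=p-1$. Now \eqref{eq:xi} reads $\xi\in(\det W_v)\wedge W$.
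\end{proof}

From now on $X$, $L$, $M$ and $p$ are as in Theorem \ref{thm:wedge}, and $\xi:M\to\wedge^pT_X$ is a nonzero map.

\begin{lem}\label{lem:bundle}
There are a dense open subset $X^\circ\subset X$ and a $\bP^e$-bundle $X^\circ\to Y^\circ$ such that $\xi|_{X^\circ}$ takes values in $\wedge^pT_{X^\circ/Y^\circ}$, and $L$ restricts to $\cO(k)$ on the fibers for some $k\ge p$.
\end{lem}

\begin{proof}
Since $M$ is big, $X$ is uniruled by Miyaoka's generic semipositivity theorem. Fix a dominating family of rational curves of minimal $L$-degree. For a general member $f:\bP^1\to X$ we have
\[
f^*T_X\cong\cO(2)\oplus\cO(1)^{\oplus d}\oplus\cO^{\oplus n-d-1}
\]
by \cite[IV.2.9]{kol96}. Let $T^+=\cO(2)\oplus\cO(1)^{\oplus d}$ be the ample part; its summand $\cO(2)$ is $T_{\bP^1}$. The family passes through a very general point, so $\deg f^*L>p-1$. Therefore
\[
\deg f^*M\ge\deg f^*L\ge p.
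\]
It follows that $f^*\xi$ takes values in the sum of the summands of $\wedge^pf^*T_X$ of degree at least $p$. This sum is $\wedge^pT^++T_{\bP^1}\wedge(\wedge^{p-2}T^+)\wedge f^*T_X$.

Put $x=f(0)$, and consider the small deformations of $f$ that send $0$ to $x$. They form a manifold with tangent space $H^0(f^*T_X(-1))$. The differential of the map $f\mapsto f'(0)\in T_xX$ has image $T^+_0$, the fiber of $T^+$ at $0$. So the vectors $v=f'(0)$ locally fill a submanifold $\cC\subset T_xX$ with tangent spaces $T^+_0$ (cf.\ \cite[\S1]{hwang}), and $\cC$ and $\xi_x$ satisfy \eqref{eq:xi}.

Let $\cE\subset T_X$ be the saturation of the image of the contraction $M\otimes\Omega_X^{p-1}\to T_X$. For general $x$, the fiber $\cE_x$ is the smallest subspace with $\xi_x\in\wedge^p\cE_x$. A general $f$ avoids any given subset of codimension two \cite[II.3.7]{kol96}, so $f^*\cE$ is a subbundle of $f^*T_X$.

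We first show that $f^*\cE\subset T^+$. Suppose not. By Lemma \ref{lem:linear}, $d=p-2$, the sheaf $\cE$ has rank $p$, and $T^+\subset f^*\cE$. The map $\xi$ embeds $M$ in $\det\cE$. Hence the globally generated bundle $f^*(T_X/\cE)$ has degree at most $(d+2)-p=0$. So it is trivial, and $\deg f^*\cE=\deg f^*L=p$. In particular $f^*\cE/T^+\cong\cO$, and $\wedge^2f^*\cE$ is ample. The bracket $\wedge^2\cE\to T_X/\cE$ therefore vanishes along $f$, and $\cE$ is a foliation. Here we use $p<n$.

Let $r\le p$ be the algebraic rank of $\cE$. Lemma \ref{lem:leaf} gives $(V,L|_V)\cong(\bP^r,\cO(r))$ for the normalized closure $V$ of a very general leaf of $\cE^a$. Since $r=\epsilon(L|_V)>p-1$, we have $r=p$ and $\cE=\cE^a$. A very general $f$ is tangent to $\cE$ and has $L$-degree $p$, so it lifts to a line in $V$. Then $T_V|_{\bP^1}=\cO(2)\oplus\cO(1)^{\oplus p-1}$ injects into $f^*T_X$. This contradicts $d=p-2$.

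Next we show that $f^*\cE$ is ample. If the general curve of the family is tangent to $\cE$, then $\cC\subset\cE_x$, so $T_0^+\subset\cE_x$ and $f^*\cE=T^+$. Otherwise all summands of $f^*\cE$ have degree at most one. Since $\deg f^*M\ge p$, only those of degree one occur in $f^*\xi$. By the minimality of $\cE_x$ there are no others.

We now apply \cite[Proposition 2.7]{adk}: if a subsheaf of $T_X$ is ample on the general member of a minimal dominating family, then a dense open subset of $X$ is a $\bP^{d+1}$-bundle, and the members meeting this subset are lines in the fibers. Along such a line the relative tangent bundle is $T^+$, and the lemma follows.
\end{proof}

Suppose that $\dim Y^\circ>0$, and let $\cF$ be the foliation of rank $e$ defined by $X^\circ\to Y^\circ$. After shrinking $Y^\circ$, embed it in a projective variety $Y$. Let $A_X$ be the closure in $X$ of the preimage of a general very ample divisor of $Y$. It is a nonzero effective divisor disjoint from the general fiber. Choose a rational number $\delta>0$ such that
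\[
H:=\tfrac1k(L-\delta A_X)
\]
is ample, and note that $H$ restricts to $\cO(1)$ on the fibers. Let $\tau$ be the largest number such that $L-\tau A_X$ is pseudo-effective. By \cite{bdpp} there is a nonzero movable class $\alpha$ with $((L-\tau A_X)\cdot\alpha)=0$. Since $(L\cdot\alpha)>0$, we have $(A_X\cdot\alpha)>0$, and so
\begin{equation}\label{eq:alpha}
0<(H\cdot\alpha)<\tfrac1p(L\cdot\alpha).
\end{equation}

\begin{lem}\label{lem:slope}
Every algebraically integrable foliation $\cG\subseteq\cF$ satisfies $\mu_\alpha(\cG)\le(H\cdot\alpha)$.
\end{lem}

\begin{proof}
Let $g$ be the rank of $\cG$. Take a model of $\cG$ such that $\Ex(\rho)$ is a simple normal crossing divisor. Below, $\Theta_0\sim_\bQ g\rho^*H$ denotes a general effective divisor with small coefficients. Since $\rho^*H$ is semiample, adding $\Theta_0$ to a given lc pair keeps it lc.

Assume first that $g=e$. We may take $\rho$ to be an isomorphism near $\tV=\bP^e$. For rational $0<t<\tau$, choose an effective $D\sim_\bQ\frac1k(L-tA_X)$. Its restriction to $\bP^e$ has degree one, so $(\bP^e,D|_{\bP^e})$ is lc. Theorem \ref{thm:cp}(3) with $\Theta=\Theta_0+\rho^*D$ shows that
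\[
K_\cG+gH+\tfrac1k(L-tA_X)
\]
is pseudo-effective. We intersect with $\alpha$ and let $t\to\tau$.

Now assume that $g<e$. It suffices to show that $K_\cG+gH$ is pseudo-effective. If $K_{\tV}+gH|_{\tV}$ is pseudo-effective, we take $\Theta=\Theta_0$. Otherwise we apply Theorem \ref{thm:adjoint} to the line bundle $gH|_{\tV}$, whose Seshadri constant is at least $g$. It shows that $V=\rho(\tV)\subset\bP^e$ has degree one, so $V$ is a linear subspace.

The rational map $\bP^e\dashrightarrow Z$ is non-constant, so it is given by forms of positive degree without a common factor. It is constant on $V$, so these forms restrict on $V$ to scalar multiples of a single nonzero form. The divisor $\Delta\subset V$ of that form lies in the indeterminacy locus of $X\dashrightarrow Z$. Thus $\rho^{-1}(\Supp\Delta)\subset\Ex(\rho)$. Since $V$ is smooth and $(V,\Delta/\deg\Delta)$ is lc, we obtain
\[
K_{\tV}+\Ex(\rho)|_{\tV}\ge\rho^*\bigl(K_V+\Delta/\deg\Delta\bigr)\sim_\bQ-gH|_{\tV}.
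\]
So Theorem \ref{thm:cp}(3) applies to $\Theta=\Theta_0+\Ex(\rho)$, and $\rho_*\Theta\sim_\bQ gH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wedge}]
Suppose that $\dim Y^\circ>0$. By Lemma \ref{lem:bundle} we have $M\subset(\wedge^p\cF)^{**}$. By Theorem \ref{thm:cp}(2), the maximal destabilizing subsheaf $\cG\subseteq\cF$ is an algebraically integrable foliation with
\[
\mu_\alpha(\cG)\ge\tfrac1p(M\cdot\alpha)\ge\tfrac1p(L\cdot\alpha).
\]
This contradicts Lemma \ref{lem:slope} and \eqref{eq:alpha}. Hence $Y^\circ$ is a point and $X\cong\bP^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Theorem \ref{thm:cp}(1) we have $r\ge1$, and Theorem \ref{thm:wedge} applies with $p=r$, $M=\det\cF^a$ and $L=\det\cF$. So $X\cong\bP^n$. Then $\epsilon(-K_\cF)$ is an integer in $(r-1,r]$, and the description of $\cF$ is \cite[Theorem 1.8]{liu}.
\end{proof}

\section{Equality case}\label{sec4}

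This section is devoted to Theorem \ref{thm:equality}. Let $X$ and $\cF$ be as in its statement, and put
\[
\cG=\cF^a,\qquad L=-K_\cF,\qquad Q=K_\cF-K_\cG.
\]
Then $Q$ is pseudo-effective by Theorem \ref{thm:cp}(1). Let $\pi:U\to T_0$ be the normalized family of leaves of $\cG$ over the normalization $T_0$ of its image in the Chow variety. The morphism $\nu:U\to X$ is birational, and finite on each fiber of $\pi$. There is a canonically defined effective $\nu$-exceptional $\bQ$-divisor $\Delta$ with $K_{\cG_U}+\Delta=\nu^*K_\cG$, where $\cG_U$ is the foliation defined by $\pi$. Let $V$ be a very general fiber. We use the following known facts.

\begin{enumerate}
\item[(a)] There is a divisor $D_V\ge\Delta|_V$, supported on $\nu$-exceptional divisors, such that $K_V+D_V\sim_\bQ-L|_V$ and $(V,D_V)$ is not klt \cite[\S3.2, Proposition 4.2]{liu}.
\item[(b)] If an $r$-dimensional pair $(V,D)$ is not klt, and $-(K_V+D)$ is ample with Seshadri constant at least $r$, then $V\cong\bP^r$ and $D$ is a hyperplane (\cite[Lemma 5.6]{zhuang}, \cite[Theorem 2.6]{liu}).
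\item[(c)] Let $B\to T_0$ be a smooth projective curve through a general point, and $U_B$ the normalized pull-back of $U$. If $U_B\to B$ has reduced fibers, then $K_{U_B/B}+\Delta_B\sim_\bQ\nu^*K_\cG$, where $\Delta_B$ is effective and agrees with $\Delta$ on general fibers \cite[Remark 3.12]{ad14}.
\item[(d)] Let $(S,D)$ be a projective pair fibered over a smooth curve $B$. If it is klt over the generic point, then $-(K_{S/B}+D)$ is not nef and big \cite[Theorem 5.1]{ad13}.
\end{enumerate}

Until the proof of Theorem \ref{thm:equality} we assume that $\epsilon(L|_V)\ge r$.

\begin{lem}\label{lem:generalleaf}
We have $V\cong\bP^r$, the divisor $\Delta|_V$ is a hyperplane, $L|_V\sim_\bQ\cO(r)$ and $Q|_V\sim_\bQ0$.
\end{lem}

\begin{proof}
By (a) and (b), $V\cong\bP^r$ and $D_V$ is a hyperplane, cut out by a $\nu$-exceptional prime divisor $S$. It suffices to show that the coefficient $c$ of $S$ in $\Delta$ is at least one.

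This is a local question on $X$. Replace $X$ by the index one cover of $K_\cG$, and $U$ by its normalized pull-back. Since $S$ dominates $T_0$, this multiplies $1-c$ by a ramification index. So we may assume that $\det\cG$ has a generator $\xi$.

As $\nu$ is finite on fibers, near a general point of $S$ there are fiber coordinates $y_1,\dots,y_r$ such that $S=(y_r=0)$ and $y_1,\dots,y_{r-1}$ are pulled back from $X$. Up to a unit, $\xi=y_r^c\,\partial_{y_1}\wedge\dots\wedge\partial_{y_r}$. Contracting $\xi$ with $dy_1\wedge\dots\wedge dy_{r-1}$ gives a vector field on $X$ that equals $y_r^c\,\partial_{y_r}$ up to a unit. It is tangent to $\cG$, so it preserves the image of $U$ in $X\times T_0$ and lifts to the normalization $U$. Its flow commutes with $\nu$, and hence preserves the exceptional locus. So it is tangent to $S$, which means that $c\ge1$.
\end{proof}

The stack of finite morphisms from reduced projective schemes to $X$, with fixed Hilbert polynomial and degrees, is a proper Deligne--Mumford stack by \cite{ak}. Hence there are a smooth projective variety $T'$, a generically finite surjection $T'\to T_0$, and a flat family $\pi:P\to T'$ with reduced fibers that extends the pull-back of the generic fiber of $U$. It comes with a morphism $\nu:P\to X$ that is finite on each fiber. Let $S\subset P$ be the closure of the hyperplanes of Lemma \ref{lem:generalleaf}.

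\subsection{Families over a curve}

We begin with a criterion for a family to be a product.

\begin{lem}\label{lem:product}
Let $\pi:S\to B$ and $\phi:S\to\Sigma$ be fibrations of normal projective varieties, with $B$ smooth, such that $S\to B\times\Sigma$ is finite and surjective. Let $D\ge0$ be a $\bQ$-divisor not dominating $B$, such that $K_{S/B}+D$ is $\bQ$-Cartier and numerically trivial on the fibers of $\phi$. Then $D=0$. Moreover, after a finite \'etale base change, and replacing $\phi$ by its Stein factorization, $S\to B\times\Sigma$ is an isomorphism.
\end{lem}

\begin{proof}
A general fiber $\Gamma$ of $\phi$ is normal and finite over $B$, and $K_{\Gamma/B}+D|_\Gamma\equiv0$. The first term is the ramification divisor, so both terms vanish. Every component of $D$ dominates $\Sigma$, hence $D=0$. By purity, $\Gamma\to B$ is \'etale. As $B$ has finitely many \'etale covers of given degree, a single finite \'etale base change splits all general $\Gamma$ into sections. Then $S\to B\times\Sigma$ is finite and birational, so it is an isomorphism.
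\end{proof}

Let $B$ be the normalization of a curve in $T'$ through a very general point. Put $W=P\times_{T'}B$. It is normal, since its fibers are reduced and its generic fiber is smooth. Let $S_B\subset W$ be the closure of the hyperplanes in the general fibers, and $S_B^\nu$ its normalization.

\begin{lem}\label{lem:boundary}
There is a vertical divisor $\Delta'\ge0$ such that $K_W+S_B+\Delta'$ is $\bQ$-Cartier and
\begin{equation}\label{eq:curve}
K_{W/B}+S_B+\Delta'\equiv-\nu^*L.
\end{equation}
Moreover, $\dim\nu(S_B)=r-1$, the morphism $S_B^\nu\to B$ is a $\bP^{r-1}$-bundle, and $\Diff_{S_B^\nu}(\Delta')=0$.
\end{lem}

\begin{proof}
Since $\nu(W)$ contains a very general point of $X$, the divisor $\nu^*Q$ is pseudo-effective on $W$. It is $\bQ$-linearly trivial on the generic fiber. So $\nu^*Q\sim_\bQ\pi^*\kappa+Q'$, where $Q'\ge0$ is vertical and its support contains no fiber.

We claim that $\deg\kappa\ge0$. Cutting with very general hyperplanes, we may check this on a surface. There the support of $Q'$ is negative definite, so some nef and big class is orthogonal to all its components. Intersecting with this class proves the claim. Thus $\nu^*Q$ is numerically equivalent to an effective vertical $\bQ$-Cartier divisor, and \eqref{eq:curve} follows from (c).

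Adjunction gives $K_{S_B^\nu/B}+\Diff(\Delta')\equiv-\nu^*L$, where the different is effective and vertical. By (d), the nef divisor $\nu^*L$ is not big on $S_B^\nu$. Hence $\dim\nu(S_B)=r-1$. The remaining assertions follow from Lemma \ref{lem:product}, applied to the Stein factorization of $S_B^\nu\to\nu(S_B)$.
\end{proof}

\begin{lem}\label{lem:fiber}
Every fiber $W_b$ of $W\to B$ is isomorphic to $\bP^r$.
\end{lem}

\begin{proof}
We work over a neighborhood of $b$. By Lemma \ref{lem:boundary} and inversion of adjunction \cite[Theorem 4.9]{kol13}, the pair $(W,S_B+\Delta'+tW_b)$ is plt near $S_B$ for $0\le t<1$. In particular $S_B$ is normal; let $S_b\cong\bP^{r-1}$ be its fiber. By \eqref{eq:curve} and the connectedness theorem \cite[17.4]{flips}, the non-klt locus of this pair has connected fibers over $B$. So the pair is plt near all of $W_b$. Letting $t\to1$, we see that $(W,S_B+\Delta'+W_b)$ is lc.

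Let $Z\subset W_b$ be an lc center of the latter pair. Its log canonical divisor is relatively anti-ample, so the ideal sheaf of $S_B\cup Z$ has vanishing $R^1\pi_*$ \cite[Theorem 11.1]{fujino}. Hence $Z$ meets $S_B$. The intersection is a union of lc centers \cite[Theorem 9.1]{fujino}. By inversion of adjunction these are lc centers of $(S_B,S_b)$, so $Z\supset S_b$.

This applies to each component of $W_b$. At most two boundary components of coefficient one pass through a codimension two point of an lc pair, and $S_B$ is one of them. Therefore $W_b$ is irreducible. Consequently vertical divisors are $\bQ$-Cartier, and $rS_B\sim_{\bQ,B}\nu^*L$. So $S_B$ is $\bQ$-Cartier and relatively ample. The only lc centers in $W_b$ are $W_b$ and $S_b$, and the second lies on $S_B$. Hence $(W,W_b)$ is plt and $W_b$ is normal.

We claim that $S_B$ is Cartier. Since the different vanishes, $W$ is smooth at the codimension one points of $S_B$. Take the index one cover of the divisor $S_B$ at a point $w\in S_B$. The preimage of $S_B$ is normal, because the pair upstairs is plt. It is \'etale over $S_B$ in codimension one, and hence \'etale, because $S_B$ is smooth. As $w$ has a single preimage, the cover is trivial.

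By \eqref{eq:curve}, $-K_{W_b}$ is now $r+1$ times an ample Cartier divisor, up to numerical equivalence. Since $W_b$ is a klt Fano variety, this is a $\bQ$-linear equivalence. The Kobayashi--Ochiai theorem for normal varieties \cite[Theorem 1.1]{ad14} gives $W_b\cong\bP^r$.
\end{proof}

\subsection{The whole family}

\begin{lem}\label{lem:split}
After a finite \'etale base change, $P\cong\bP_{T'}(A\oplus\cO^{\oplus r})$ for a semiample line bundle $A$, and $\nu^*L\sim_\bQ\cO_P(r)$.
\end{lem}

\begin{proof}
Every point of $T'$ lies on a curve through a very general point. So $P\to T'$ is a smooth $\bP^r$-fibration by Lemma \ref{lem:fiber}. By Lemma \ref{lem:boundary}, the general hyperplanes all have the same image in $X$, so $\dim\nu(S)=r-1$. In particular $S$ contains no fiber, and it is a $\bP^{r-1}$-subbundle of $P$.

The divisor $K_{S/T'}+\nu^*L|_S$ is a pull-back from $T'$. It has degree zero on all the curves $B$ above, so it is numerically trivial. By Lemma \ref{lem:product} we may therefore assume that $S=T'\times\bP^{r-1}$, and that $\nu|_S$ factors through the second projection. Write $\cO_S(S)=A^{-1}\boxtimes\cO(1)$ and put $\cO_P(1)=\cO_P(S)\otimes\pi^*A$. We get an exact sequence
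\[
0\to A\to\pi_*\cO_P(1)\to\cO_{T'}^{\oplus r}\to0.
\]
The classes $\nu^*L$ and $\cO_P(r)$ agree on the fibers of $\pi$, and both are trivial on $T'\times\{\mathrm{pt}\}\subset S$. So they are $\bQ$-linearly equivalent.

The intersection of $r$ general members of a very ample linear system on $X$ misses $\nu(S)$. Its preimage lies in the affine bundle $P\setminus S$, and is finite and flat over $T'$. Taking barycenters in the fibers gives a section of $P\setminus S$, which splits the sequence. The restriction of $\cO_P(1)$ to this section is $A$, so $A$ is semiample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Assume that $\epsilon(L|_V)\ge r$, and keep the notation above. Let $T$ be the normalization of $T_0$ in $\bC(T')$. A curve $B\subset T'$ has $A$-degree zero exactly when $\nu^*L$ is not big on $\pi^{-1}(B)$. This happens exactly when the cycles $\nu_*P_t$ are constant for $t\in B$. Hence a multiple of $A$ is the pull-back of an ample line bundle on $T$.

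We may replace $T'$ by any smooth generically finite cover. By a Bloch--Gieseker cover of $T$ \cite[Theorem 4.1.10]{laz}, followed by an \'etale cover of $T'$ to remove torsion, we arrange that $A$ itself is the pull-back of an ample line bundle on $T$, still denoted by $A$. After a further cover, $\bC(T)/\bC(T_0)$ is Galois, say with group $G$.

The generalized cone $C$ over $(T,A)$ is the ample model of $\cO_P(1)$. So $\nu$ factors through a finite morphism $q:C\to X$. We have $\bC(C)=\bC(X)\otimes_{\bC(T_0)}\bC(T)$, which is Galois over $\bC(X)$ with group $G$. Since $C$ is normal, $G$ acts on it and $X=C/G$. This proves (1). The cone has Picard number one, and $q^*Q$ is trivial on a general ruling. So $Q\equiv0$, which is (2).

Conversely, assume (1) and (2), and let $q:C\to X$ be the quotient map. Since $G$ acts faithfully on $T$, no ramification divisor of $q$ dominates $T$. All of them are therefore unions of rulings, and $q^*K_\cG$ is the canonical class of the foliation by rulings. That class is $\cO_C(-r)$, so $q^*L\equiv\cO_C(r)$. A general ruling maps birationally onto its image, whence $\epsilon(L|_V)=r$.

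For general $x\in C$, the blow-up of $C$ along $G\cdot x$ is finite over the blow-up of $X$ at $q(x)$. Hence, under (1) and (2),
\[
\epsilon(L,q(x))=r\,\epsilon(\cO_C(1),G\cdot x).
\]
As $\epsilon(L)\le\epsilon(L|_V)$, this proves both equivalences in the theorem.

Finally, assume that $\epsilon(A,G\cdot t)\ge1$, where $t$ is the image of $x$. A ruling contains at most one point of $G\cdot x$, so curves in rulings have Seshadri ratio at least one, with equality for lines. On $\bP_T(A\oplus\cO^{\oplus r})$ the tautological class is the sum of the pull-back of $A$ and the exceptional divisor. So any other curve $\Gamma$ meeting $G\cdot x$ has degree at least $(A\cdot\pi_*\Gamma)\ge\sum_{z\in G\cdot x}\mult_z\Gamma$, where $\pi$ is the projection to $T$. This gives (3).
\end{proof}

\section{Examples}\label{sec5}

\begin{expl}\label{ex:quadric}
Let $X\subset\bP^{n+1}$ be a smooth quadric and $2\le r<n$. A general linear projection $X\dashrightarrow\bP^{n-r}$ defines an algebraically integrable foliation $\cF$ of rank $r$, whose normal sheaf has determinant $\cO(n-r+1)$. So $-K_\cF=\cO(r-1)$ and $\epsilon(-K_\cF)=r-1$. Thus the inequalities in Theorems \ref{thm:gap} and \ref{thm:wedge} must be strict. The pair $(X,\cO(n-1))$ shows the same for Theorem \ref{thm:adjoint}.
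\end{expl}

\begin{expl}\label{ex:wps}
Let $a_0,\dots,a_k$ be pairwise coprime positive integers, with $k\ge1$, and let $X=\bP(a_0,\dots,a_k,m,\dots,m)$, where $m$ is prime to all $a_i$ and occurs $r$ times. Then $X$ is the quotient of the generalized cone over $(\bP^k,\cO(m))$ by $G=\prod\mu_{a_i}$. The projection to $\bP(a_0,\dots,a_k)$ defines a Fano foliation $\cF$ with $-K_\cF=\cO(rm)$. By Theorem \ref{thm:equality}, $\epsilon(-K_\cF)=r$ for $m\gg0$. On the other hand, the Picard group of $X$ is generated by $\cO(m\prod a_i)$. So the index of $\cF$ is $r/\prod a_i$, which can be arbitrarily small.
\end{expl}

\end{document}
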